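\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{Remark}{\begin{remark}\rm}{\end{remark}}
\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\crl}[1]{\left\{#1\right\}}
\newcommand{\F}{{\cal F}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\cs}{(\Sigma)}
\newcommand{\csg}{(\Sigma_{\Gamma})}
\newcommand{\csc}{(\Sigma_{\bar{\Gamma}})}
\DeclareMathOperator{\sgn}{sgn}

\title{Processes of class $(\Sigma)$ and last passage times:\\
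necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheridito, Nikeghbali and Platen showed that a process of class $(\Sigma)$ is given by
$X_T=\E{X_\infty 1_{\crl{L\le T}}\mid\F_T}$, where $L$ is its last zero, provided that a weighted
version of the process is of class (D). We determine exactly when this formula holds: its right-hand
side has to converge absolutely, and one explicit positive local martingale has to have terminal
expectation $1$. There is no restriction on the sign or the jumps, and $L$ can be replaced by the end
of any optional set. For non-negative or continuous processes, the expectation lost by the local
martingale equals the worst discounted error in the formula. The criterion covers processes that no
reweighting of the excursions brings into class (D). We also characterize the submartingales that
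have such a representation under a $\sigma$-finite measure, which completes the answer to a question
of Madan, Roynette and Yor. As an application we find all local martingales for which their put
option formula holds at every strike.\\[2mm]
{\bf Keywords:} Processes of class $(\Sigma)$, last passage times, relative martingales,
$\sigma$-finite measures, drawdowns.
\end{abstract}

\noindent
{\bf Notation:}
We work on a space $(\Omega,\F,(\F_t)_{t\ge0},\p)$ with the usual conditions. Semimartingales have
c\`adl\`ag paths, and the initial value of a local martingale need not be integrable. We put
$\sgn(0)=0$, $\sup\emptyset=0$ and $\inf\emptyset=\infty$, and $\overline{M}$ is the running supremum
of $M$. Writing $Y=\E{\eta\mid{\cal G}}$ for a real-valued $Y$ includes the assertion that
$\E{|\eta|\mid{\cal G}}<\infty$. Throughout, $\Gamma$ is an optional set, $\bar\Gamma$ is its pathwise
closure (which is again optional), and
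$$
g=\sup\crl{t:t\in\Gamma},\qquad d_T=\inf\crl{t>T:t\in\Gamma}.
$$
These times do not change if $\Gamma$ is replaced by $\bar\Gamma$, and
$\crl{g\le T}=\crl{d_T=\infty}$ for finite $T$. If $\Gamma$ is the zero set of the process under
discussion, we write $L$ for $g$.

\section{Introduction}

This paper settles when a semimartingale can be reconstructed from its limit and the time of its last
visit to a random set. The relevant processes turn out to be the following.

\begin{definition}\label{def}
A c\`adl\`ag adapted process $X$ is of class $\csg$ if $X=N+A+B$, where\\[2mm]
\hspace*{5mm}{\rm (1)} $N$ is a local martingale,\\[1mm]
\hspace*{5mm}{\rm (2)} $A$ is adapted, continuous and of finite variation, $A_0=0$, and $dA$ is
carried by $\bar\Gamma$,\\[1mm]
\hspace*{5mm}{\rm (3)} $B_t=\sum_{0<u\le t,\,u\in\Gamma}X_u$, the sum being absolutely
convergent for every $t$.\\[2mm]
A c\`adl\`ag adapted process $X$ has the last passage representation (relative to $\Gamma$) if it
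converges to a finite limit $X_\infty$ almost everywhere on $\crl{g<\infty}$ and
\begin{equation}\label{LP}
X_T=\E{X_\infty1_{\crl{g\le T}}\mid\F_T}\quad\mbox{for all stopping times }T<\infty.
\end{equation}
\end{definition}

For $\Gamma=\crl{X=0}$ one has $B=0$, and $\csg$ is the class $\cs$ of Cheridito, Nikeghbali and
Platen \cite{CNP}, whose non-negative members go back to Yor \cite{Y} and Nikeghbali \cite{N}.
Whenever we speak of class $\cs$, this choice of $\Gamma$ is understood. The term $B$ lets the process
restart from a new value at a point of $\Gamma$. It is a right-continuous counterpart of the right
jumps admitted by Li \cite{Li}.

For processes of class (D), formula \eqref{LP} belongs to the theory of relative martingales of
Az\'ema and Yor \cite{AY} and Az\'ema, Meyer and Yor \cite{AMY}. Theorem 3.1 of \cite{CNP} proves it
for a process of class $\cs$ under the weaker assumption that
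\begin{equation}\label{CNP}
q(A)X\mbox{ is of class (D) for some Borel function }q:\mathbb{R}\to\mathbb{R}\setminus\crl{0}.
\end{equation}
Later work allows jumps in the finite variation part; see Li \cite{Li} and Eyi Obiang, Mbenangoye and
Moutsinga \cite{EMM}. In another direction, Madan, Roynette and Yor \cite{MRY} (see also \cite{BY})
asked for which submartingales there exist a $\sigma$-finite measure $\Q$ and the end $g$ of an
optional set such that
\begin{equation}\label{Q}
\E{1_FX_t}=\Q[F\cap\crl{g\le t}]\quad\mbox{for all }t\ge0\mbox{ and all events $F$ observable at time }t.
\end{equation}
Najnudel and Nikeghbali \cite{NN1,NN2} showed that this is possible for non-negative submartingales of
class $\cs$, and with a signed $\Q$ for continuous martingales. These are sufficient conditions. We
do not know of an earlier necessary and sufficient condition beyond class (D).

In Section \ref{secPrel} we show that $\csg$ is the class of processes which become local martingales
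when they are killed on $\Gamma$. To each of them we attach an increasing process $C$ such that
$Z=(1+|X|)/C$ is a local martingale starting at $1$. For instance, if $X$ is of class $\cs$ with
$X_0=0$, then $Z=e^{-A}(1+X)$ for non-negative $X$, and $Z=e^{-\ell}(1+|X|)$ for continuous $X$ with
local time $\ell$ at $0$. Multiplicative decompositions of this kind are classical. For non-negative
processes of class $\cs$ they appear in \cite{N2,EMM}, and $e^{-A}(1+X)$ is one of the martingales
used in \cite{N,NN1}. What is new is that $Z$ decides whether \eqref{LP} holds. Our main result,
Theorem \ref{thmmain}, states that a process of class $\csg$ has the last passage representation if and
only if the right-hand side of \eqref{LP} makes sense and
$$
\E{Z_\infty}=1.
$$
It also states that no special semimartingale outside $\csc$ has the representation. For non-negative
or continuous processes the first condition is automatic, and Theorem \ref{thmerr} gives
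$$
\sup_T\E{\frac{\big|X_T-\E{X_\infty1_{\crl{g\le T}}\mid\F_T}\big|}{C_T}}=1-\E{Z_\infty}.
$$
It follows that \eqref{CNP} is necessary for non-negative processes with an integrable initial value.
For signed processes it is not, even if $q(A)$ is replaced by an arbitrary adapted weight that is
constant on excursions (Proposition \ref{propex}).

In the second part of Section \ref{secRep} we answer the question of Madan, Roynette and Yor. Under an
extension property for measures, as in \cite{NN1}, a non-negative submartingale satisfies \eqref{Q} if
and only if it is of class $\csg$ for some $\Gamma$. We also treat signed processes with jumps and
decide when $\Q$ is absolutely continuous. Section \ref{secAppl} contains converses to the results of
\cite{CNP} on put options, drawdowns and the law of $A_\infty$. Results of \cite{CNP} are numbered as in
the version of October 2009.

\section{Preliminaries}\label{secPrel}

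For a stopping time $T<\infty$, denote by
$$
X^{[T]}_t=X_t1_{\crl{t<d_T}},\quad t\ge T,
$$
the process killed at its next visit to $\Gamma$. Martingale properties of a process
$(W_t)_{t\ge T}$ refer to $(W_{T+t})_{t \ge 0}$ in the filtration $(\F_{T+t})$. We call $W$
{\it conditionally closed} if there are events $\Omega_n\in\F_T$ increasing to $\Omega$ such that each
$1_{\Omega_n}W$ is a uniformly integrable martingale. Such a process is a local martingale, it
converges, and $W_T=\E{W_\infty\mid\F_T}$. Conversely, a local martingale $W$ is conditionally closed
if there is a random variable $\eta\ge0$ with
\begin{equation}\label{dom}
\E{\eta\mid\F_T}<\infty\quad\mbox{and}\quad|W_S|\le\E{\eta\mid\F_S}
\quad\mbox{for all stopping times }T\le S<\infty.
\end{equation}
Indeed, $W$ is then of class (D) on $\Omega_n=\crl{\E{\eta\mid\F_T}\le n}$.

The first lemma is the stopping argument of Az\'ema and Yor \cite{AY}, read in both directions.

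\begin{lemma}\label{lemref}
A c\`adl\`ag adapted process $X$ has the last passage representation if and only if, for every stopping
time $T<\infty$, the process $X^{[T]}$ starts at $X_T$ and is conditionally closed. In this case,
\begin{equation}\label{killedLP}
X^{[T]}_S=\E{X_\infty1_{\crl{g\le T}}\mid\F_S}\quad\mbox{for all stopping times }T\le S<\infty.
\end{equation}
\end{lemma}

\begin{proof}
One has $\crl{g\le T}=\crl{S<d_T}\cap\crl{g\le S}$. So multiplying \eqref{LP} at time $S$ by
$1_{\crl{S<d_T}}$ gives \eqref{killedLP}. It follows that $X^{[T]}$ starts at $X_T$ and is
conditionally closed. Conversely, if $X^{[T]}$ converges, then $X$ converges on $\crl{g\le T}$, and the
limit of $X^{[T]}$ is $X_\infty1_{\crl{g\le T}}$. This yields \eqref{LP}.
\end{proof}

\begin{lemma}\label{lemkill}
Let $X$ be of class $\csg$. Then $X$ vanishes at every right accumulation point of $\Gamma$, the
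measure $dA$ is carried by $\crl{X=0}$, and for every stopping time $T<\infty$,
\begin{equation}\label{killed}
X^{[T]}_t=X_T+N_{t\wedge d_T}-N_T,\quad t\ge T.
\end{equation}
In particular, $X^{[T]}$ is a local martingale starting at $X_T$.
\end{lemma}

\begin{proof}
If $u_n\in\Gamma$ decrease strictly to $u$, then $\sum_n|X_{u_n}|<\infty$, and so $X_u=0$. Only
countably many points of $\bar\Gamma$ are not right accumulation points of $\Gamma$. Since $A$ is
continuous, $dA$ is carried by $\crl{X=0}$.

On $\crl{d_T=T}$ both sides of \eqref{killed} vanish. On $\crl{d_T>T}$, the process $A$ is constant on
$[T,d_T]$ and $B$ is constant on $[T,d_T)$. If $d_T$ is finite, then either $d_T\in\Gamma$, or $d_T$ is a
right accumulation point and $X_{d_T}=0$. In both cases $\Delta B_{d_T}=X_{d_T}$, and \eqref{killed}
follows.
\end{proof}

We shall use the symmetric Tanaka--Meyer formula (see \cite[Section IV.7]{Pr}). For every
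semimartingale $X$,
\begin{equation}\label{tanaka}
|X_t|=|X_0|+\int_0^t\sgn(X_{u-})\,dX_u+\ell_t+\sum_{0<u\le t}\big(|X_u|-\sgn(X_{u-})X_u\big).
\end{equation}
Here $\ell$ is continuous and increasing, $d\ell$ is carried by $\crl{X=0}$, the sum is finite, and its
terms lie in $[0,2|\Delta X_u|]$. The next lemma is a converse to Lemma \ref{lemkill}.

\begin{lemma}\label{lemconv}
Let $X$ be a special semimartingale such that $X^{[r]}$ is a local martingale starting at $X_r$ for
every rational $r\ge0$. Then $X$ is of class $\csc$.
\end{lemma}

\begin{proof}
We can assume that $\Gamma$ is closed. Let $r_1,r_2,\dots$ enumerate the non-negative rationals, and
introduce the predictable sets
$$
I_k=\crl{(t,\omega):r_k<t\le d_{r_k}(\omega)},\qquad I'_k=I_k\setminus\bigcup_{j<k}I_j,\qquad
I=\bigcup_kI_k.
$$
A time $t>0$ lies outside $I$ exactly if it is a left accumulation point of $\Gamma$, and then
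$t\in\Gamma$. The only point of $\Gamma$ that $I_k$ can contain is $d_{r_k}$.

We first show that the sum of $|X|$ over $\Gamma\cap I$ is locally integrable. The semimartingale $|X|$
is special. Let $U$ be its predictable finite variation part. The increasing process
$J^k_t=|X_{d_{r_k}}|1_{\crl{r_k<d_{r_k}\le t}}$ is locally integrable, and
$$
\int_0^t1_{I_k}\,d|X|-J^k_t=\big|X^{[r_k]}_t\big|-|X_{r_k}|,\quad t\ge r_k,
$$
is a local submartingale. So the compensator $\tilde J^k$ of $J^k$ satisfies
$d\tilde J^k\le1_{I_k}dU$. For every stopping time $S$ this gives
$$
\E{\sum_{u\le S,\,u\in\Gamma\cap I}|X_u|}=\sum_k\E{\int_0^S1_{I'_k}\,d\tilde J^k}
\le\E{\int_0^S|dU|},
$$
and the claim follows because $U$ has locally integrable variation.

Next we show that, up to a null set, $X_{t-}=0$ for all $t>0$ outside $I$. If $\Gamma$ contains an
interval $(t-\varepsilon,t)$, then $d_r=r$, and hence $X_r=0$, for all rationals $r$ in this interval.
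If it does not, there are gaps of $\Gamma$ whose right endpoints $u_n$ increase strictly to $t$. These
points belong to $\Gamma\cap I$, so $X_{u_n}\to0$ by the first step. In both cases $X_{t-}=0$.

It follows that the sum of $|X_u|$ over $u\in(0,t]\setminus I$ is dominated by the sum in
\eqref{tanaka}. The latter is locally integrable because $X$ is special. Thus
$B_t=\sum_{0<u\le t,\,u\in\Gamma}X_u$ has locally integrable variation, and $X-B$ has a canonical
decomposition $N+A$. For every $k$,
$$
\int_0^t1_{I_k}\,d(X-B)=X^{[r_k]}_t-X_{r_k},\quad t\ge r_k,
$$
is a local martingale. Hence $1_I\,dA=0$, and $dA$ is carried by $\Gamma$. Outside $I$ one has
$\Delta(X-B)=-X_-=0$. Since $I$ is predictable and $\Delta A$ is the predictable projection of
$\Delta(X-B)$, we get $\Delta A=0$ outside $I$ as well. So $A$ is continuous.
\end{proof}

We now construct the local martingale $Z$. Let $X$ be of class $\csg$ and put
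$\hat B_t=\sum_{0<u\le t,\,u\in\Gamma}|X_u|$. Lemma \ref{lemkill} gives $\int\sgn(X_-)\,dA=0$. So
\eqref{tanaka} becomes
$$
|X_t|-\hat B_t=|X_0|+\int_0^t\sgn(X_{u-})\,dN_u+\ell_t
+\sum_{0<u\le t,\,u\notin\Gamma}\big(|X_u|-\sgn(X_{u-})X_u\big).
$$
The last sum has jumps bounded by $2|\Delta N|$ and is therefore locally integrable. Let $V$ be $\ell$
plus its compensator. Then $V$ is the unique predictable increasing process starting at $0$ for which
$\hat N=|X|-\hat B-V$ is a local martingale. With ${\cal E}$ the stochastic exponential, define
\begin{equation}\label{defZ}
G={\cal E}\Big(\int\frac{dV}{1+|X_-|}\Big),\quad
R_t=\prod_{0<u\le t,\,u\in\Gamma}(1+|X_u|),\quad
C=(1+|X_0|)\,G\,R,\quad Z=\frac{1+|X|}{C}.
\end{equation}
If $X\ge0$, then $V=A$ and $G=e^A$. If $X$ is of class $\cs$, then $R=1$, and if it is also continuous,
then $G=e^\ell$.

\begin{lemma}\label{lemZ}
The process $C$ is increasing with $C\ge1$, and $Z$ is a positive local martingale with $Z_0=1$. For
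every stopping time $T<\infty$ one has, on $\crl{d_T<\infty}$,
\begin{equation}\label{reset}
C_tZ_{d_T}\le1\quad\mbox{for $t=T$ and for all }t\in[T,d_T).
\end{equation}
In particular, $Z_{d_T}\le1+Z_\infty$.
\end{lemma}

\begin{proof}
The assertion on $C$ is clear. Put $Y=1+|X|$. We use the two integration by parts formulas of
\cite[Proposition I.4.49]{JS}. The process $1/R$ moves only by jumps, and
$Y\Delta(1/R)=-\Delta\hat B/R_-$. Therefore
$$
d\Big(\frac YR\Big)=\frac{dY}{R_-}+Y\,d\Big(\frac1R\Big)=\frac{d\hat N+dV}{R_-}.
$$
The process $1/G$ is predictable with $d(1/G)=-dV/(GY_-)$. Hence
$$
d\Big(\frac Y{GR}\Big)=\frac1G\,d\Big(\frac YR\Big)+\frac{Y_-}{R_-}\,d\Big(\frac1G\Big)
=\frac{d\hat N}{GR_-},
$$
and $Z$ is a local martingale.

If $d_T=T$, then $X_T=0$ and $C_TZ_T=1$. If $T<d_T<\infty$, then $d_T\in\Gamma$ or $X_{d_T}=0$. In both
cases $C_{d_T}\ge C_{d_T-}(1+|X_{d_T}|)$, that is, $Z_{d_T}\le1/C_{d_T-}$. This proves \eqref{reset}.
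\end{proof}

As a positive local martingale, $Z$ has a limit with $\E{Z_\infty}\le1$. Equality holds if and only if
$Z$ is a uniformly integrable martingale, and this is the case if and only if $Z$ is of class (D).

\section{Representation results}\label{secRep}

\subsection{The last passage representation}

\begin{theorem}\label{thmmain}
{\rm (1)} Let $X$ be of class $\csg$ and put $\xi=\liminf_{t\to\infty}|X_t|$. Then $X$ has the last
passage representation if and only if both of the following conditions hold:
\begin{itemize}
\item[{\rm (a)}] $\E{\xi1_{\crl{g\le T}}\mid\F_T}<\infty$ for all stopping times $T<\infty$,
\item[{\rm (b)}] $\E{Z_\infty}=1$.
\end{itemize}
In this case, for every Borel function $f:\mathbb{R}\to\mathbb{R}$ and every stopping time $T<\infty$,
\begin{equation}\label{LPf}
f(A_T)X_T=\E{f(A_\infty)X_\infty1_{\crl{g\le T}}\mid\F_T}.
\end{equation}
{\rm (2)} Every special semimartingale with the last passage representation is of class $\csc$.
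\end{theorem}

\begin{proof}
(1) Let $T\le S<\infty$ be stopping times and put $\eta=\xi1_{\crl{g\le T}}$.

Assume (a) and (b). We claim that
\begin{equation}\label{key}
C_SZ_{d_T}\le1+\eta\quad\mbox{on }\crl{S<d_T}.
\end{equation}
If $d_T<\infty$, this follows from \eqref{reset}. If $d_T=\infty$, then $\eta=\xi$, and since $C$ is
increasing,
$$
C_SZ_\infty=\lim_{t\to\infty}C_SZ_t\le\liminf_{t\to\infty}C_tZ_t=1+\xi.
$$
By (b), $Z$ is a uniformly integrable martingale. So on $\crl{S<d_T}$,
$$
1+|X_S|=C_SZ_S=\E{C_SZ_{d_T}\mid\F_S}\le1+\E{\eta\mid\F_S}.
$$
Thus $X^{[T]}$ satisfies \eqref{dom}. By Lemma \ref{lemkill} it is a local martingale starting at
$X_T$. Hence it is conditionally closed, and Lemma \ref{lemref} gives the representation. Formula
\eqref{LPf} follows since $A_\infty=A_T$ on $\crl{g\le T}$.

Now assume the representation. Then $\eta=|X_\infty|1_{\crl{g\le T}}$, so (a) holds. From $C\ge1$,
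\eqref{reset} and \eqref{killedLP} one obtains
$$
Z_{S\wedge d_T}\le1+\big|X^{[T]}_S\big|\le\E{1+\eta\mid\F_S}.
$$
So the local martingale $(Z_{t\wedge d_T})_{t\ge T}$ is conditionally closed. Together with Lemma
\ref{lemZ}, this yields
$$
Z_T=\E{Z_{d_T}\mid\F_T}\le1+\E{Z_\infty\mid\F_T}.
$$
The right-hand side involves a single integrable random variable, which does not depend on $T$.
Therefore $Z$ is of class (D), and (b) holds.

(2) This follows from Lemmas \ref{lemref} and \ref{lemconv}.
\end{proof}

\begin{Remark}\label{remind}
Neither condition implies the other, even for martingales without zeros. If $W$ is a Brownian motion
and $X_t=\exp(W_t-t/2)$, then $\xi=0$ and $Z=(1+X)/2$. So (a) holds and (b) fails. Now let
$X_t=\prod_{1\le n\le t}2\varepsilon_n$ for independent signs with $\p[\varepsilon_n=1]=3/4$. Then
$V=|X|-1$, $Z=1$ and $\xi=\infty$. So (b) holds and (a) fails.
\end{Remark}

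For processes that keep their sign between visits to $\Gamma$, condition (a) is automatic and (b) has a
quantitative form.

\begin{theorem}\label{thmerr}
Let $X$ be a non-negative process of class $\csg$ or a continuous process of class $\cs$. Then $X$
converges to a finite limit $X_\infty$ almost everywhere on $\crl{g<\infty}$, condition {\rm (a)} holds,
and
\begin{equation}\label{err}
\sup_T\E{\frac{\big|X_T-\E{X_\infty1_{\crl{g\le T}}\mid\F_T}\big|}{C_T}}=1-\E{Z_\infty},
\end{equation}
where the supremum is taken over all finite stopping times.
\end{theorem}

\begin{proof}
Suppose first that $X\ge0$. Then $X^{[T]}$ is a non-negative local martingale starting at $X_T$. So it
converges, and by Fatou's lemma,
$$
D_T:=X_T-\E{X_\infty1_{\crl{g\le T}}\mid\F_T}\ge0.
$$
This gives the first two assertions. The process $C=(1+X_0)e^AR$ is constant on $[T,d_T)$, and
$C_{d_T}=C_T(1+X_{d_T})$ on $\crl{d_T<\infty}$. Hence $C_TZ_{d_T}=1+X_\infty1_{\crl{g\le T}}$, and
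$$
\E{D_T/C_T}=\E{Z_T}-\E{Z_{d_T}}\le1-\E{Z_\infty}
$$
because $Z$ is a non-negative supermartingale. Choose finite stopping times $T_n\uparrow\infty$ with
$\E{Z_{T_n}}=1$. Then $Z_{d_{T_n}}\to Z_\infty$, and $Z_{d_{T_n}}\le1+Z_\infty$ by Lemma \ref{lemZ}. So
dominated convergence shows that $\E{D_{T_n}/C_{T_n}}\to1-\E{Z_\infty}$.

If $X$ is continuous and of class $\cs$, then $|X|=|X_0|+\int\sgn(X)\,dN+\ell$ is of class $\cs$ with
the same zeros and the same $C$ and $Z$. Since $X$ has constant sign after $L$, it converges on
$\crl{L<\infty}$. On $\crl{X_T\ne0,\,L\le T}$ one has $X_\infty=\sgn(X_T)|X_\infty|$. On $\crl{X_T=0}$,
the first part of the proof gives $\E{|X_\infty|1_{\crl{L\le T}}\mid\F_T}=0$. So the error for $X$ is
$\sgn(X_T)$ times the error for $|X|$, and \eqref{err} carries over.
\end{proof}

\begin{corollary}\label{corpos}
Let $X$ be a non-negative process of class $\cs$ with $\E{X_0}<\infty$, and set $X_\infty=0$ on
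$\crl{L=\infty}$. Then the following are equivalent:
\begin{itemize}
\item[{\rm (1)}] $X$ has the last passage representation,
\item[{\rm (2)}] $\E{e^{-A_\infty}(1+X_\infty)}=1+\E{X_0}$,
\item[{\rm (3)}] $e^{-A}X$ is of class {\rm (D)}.
\end{itemize}
\end{corollary}

\begin{proof}
The non-negative local martingale $(1+X_0)Z=e^{-A}(1+X)$ has limit $e^{-A_\infty}(1+X_\infty)$. On
$\crl{L=\infty}$ this is seen by passing to the limit along the zeros of $X$. So (2) and (3) both say
that $(1+X_0)Z$ is a uniformly integrable martingale. Since $\E{Z_\infty\mid\F_0}\le1$, (2) is also
equivalent to $\E{Z_\infty}=1$. Now apply Theorems \ref{thmmain} and \ref{thmerr}.
\end{proof}

The implication from (3) to (1) is contained in \cite[Theorem 3.1]{CNP}, and the corollary shows that
\eqref{CNP} cannot be weakened for such processes. For signed processes one could try to weaken
\eqref{CNP} by using the more general weights of the balayage formula. The next result shows that this
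does not lead to Theorem \ref{thmmain}.

\begin{proposition}\label{propex}
There exists a local martingale $X$ which has the last passage representation relative to its zero set
and the following property. If $k>0$ is any progressively measurable process that is constant on each
interval where $X$ does not vanish, then $kX$ is not of class {\rm (D)}.
\end{proposition}

\begin{proof}
Let $W$ be a standard Brownian motion, $\tau=\inf\crl{t:|W_t|=1}$, $L$ the last zero of $W$ before
$\tau$, and $\zeta=\tau-L>0$. Since $\p[\zeta\le u]\ge\p[\tau\le u]>0$ for all $u>0$, the formula
$$
h(u)=2+\sum_{n\ge1}\frac{1_{\crl{u\le1/n}}}{\p[\zeta\le1/n]},\quad u>0,
$$
defines a finite non-increasing function with $\E{h(\zeta)}=\infty$. Let $\varepsilon$ be a fair sign
independent of $W$. In the usual augmentation of the filtration generated by $W$ and
$\varepsilon1_{\crl{t\ge\tau+1}}$, set
$$
X_t=W_{t\wedge\tau}+\varepsilon h(\zeta)1_{\crl{t\ge\tau+1}}.
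$$
Stopping at $\tau$ on the event $\crl{h(\zeta)>n}$ turns $X$ into a bounded martingale. So $X$ is a
local martingale, and its last zero is $L$.

One has $V_t=\ell_t+(h(\zeta)-1)1_{\crl{t\ge\tau+1}}$. Hence $Z\le2$ before $\tau+1$, and
$Z\le2(2+h(\zeta))/(1+h(\zeta))\le3$ from then on. This gives (b). Let $T<\infty$ be a stopping time and
$L_T=\sup\crl{t\le T:X_t=0}$. The strong Markov property implies $\p[L=T]=0$, and on $\crl{L<T}$ one
has $\zeta\ge T\wedge\tau-L_T>0$. So
$$
\xi1_{\crl{L\le T}}\le\big(1+h(T\wedge\tau-L_T)\big)1_{\crl{X_T\ne0}}.
$$
The right-hand side is finite and $\F_T$-measurable. This gives (a), and Theorem \ref{thmmain} yields
the representation.

Let $k$ be as in the statement and $\kappa=k_\tau\wedge1$. We show that $\kappa$ is independent of
$\zeta$. Fix $\delta\in(0,1)$. Let $\sigma_1$ be the first time at which $|W|=\delta$, and
$\sigma_{j+1}$ the first such time after the first zero following $\sigma_j$. Let $\rho_\delta$ be the
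first time after $L$ at which $|W|=\delta$. Then $\rho_\delta=\sigma_j$ if and only if $\sigma_j<\tau$
and, after $\sigma_j$, the process $|W|$ reaches $1$ before $0$. On this event
$\kappa=k_{\sigma_j}\wedge1$. For a bounded continuous function $\varphi$, the strong Markov property
gives
$$
\E{\kappa\,\varphi(\tau-\rho_\delta)}=c_\delta(\varphi)\sum_j\E{(k_{\sigma_j}\wedge1)1_{\crl{\sigma_j<\tau}}},
$$
where $c_\delta(\varphi)$ does not depend on $k$. Comparing with the cases $k=1$ and $\varphi=1$, one
obtains $\E{\kappa\,\varphi(\tau-\rho_\delta)}=\E{\kappa}\E{\varphi(\tau-\rho_\delta)}$. Since
$\rho_\delta\to L$ as $\delta\to0$, the independence follows. Finally, $k_{\tau+1}=k_\tau$ and
$|X_{\tau+1}|\ge h(\zeta)/2$, so that
$$
\E{k_{\tau+1}|X_{\tau+1}|}\ge\tfrac12\,\E{\kappa}\E{h(\zeta)}=\infty.
$$
Hence $kX$ is not of class (D).
\end{proof}

\subsection{Representations by $\sigma$-finite measures}

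The measure in \eqref{Q} may be singular, so it has to be defined on a space that has not been
completed with respect to $\p$. In this subsection, $(\F_t)$ is the usual augmentation of a
right-continuous filtration $(\F^0_t)$, and $\F^0=\bigvee_t\F^0_t$. We assume:
\begin{itemize}
\item[(E)] Every consistent family of finite measures on the $\sigma$-algebras $\F^0_t$ extends to a
measure on $\F^0$.
\end{itemize}
This holds for the right-continuous canonical filtrations on the spaces of continuous and of c\`adl\`ag
paths; see \cite[Section 2.1]{NN1}. Measures on $\F^0$ are extended to its universal completion.

We take $\Gamma$ to be $(\F^0_t)$-optional. This is no restriction: every $(\F_t)$-stopping time is
almost surely equal to an $(\F^0_t)$-stopping time, and so, by a monotone class argument, every
$(\F_t)$-optional set is indistinguishable from an $(\F^0_t)$-optional one. By the measurable projection
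theorem, the event
$$
H_{t,u}=\crl{\Gamma\cap(t,u]=\emptyset},\quad t\le u,
$$
belongs to the universal completion of $\F^0_u$. It decreases to $\crl{g\le t}$ as $u\to\infty$.

A {\it representing measure} for $X$ is a difference $\Q=\Q^+-\Q^-$ of mutually singular measures which
are carried by $\crl{g<\infty}$ and finite on each set $\crl{g\le t}$, such that \eqref{Q} holds for all
$t\ge0$ and $F\in\F^0_t$. Recall that $X$ is of class (DL) if it is of class (D) on every bounded time
interval. In the existence part of the next theorem we paste together measures associated with the
killed processes. This idea is due to Najnudel and Nikeghbali \cite{NN2}.

\begin{theorem}\label{thmQ}
Let $X$ be a special semimartingale of class {\rm (DL)}. A representing measure exists if and only if
$X$ is of class $\csc$ and
\begin{equation}\label{L1}
\sup_{u\ge t}\E{|X_u|1_{\crl{u<d_t}}}<\infty\quad\mbox{for all }t\ge0.
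\end{equation}
The representing measure is unique. If $X\ge0$ is of class $\csc$, then \eqref{L1} is automatic and
$\Q^-=0$. Moreover, $\Q^+$ and $\Q^-$ are absolutely continuous with respect to $\p$ if and only if
$\E{Z_\infty}=1$, where $Z$ is formed with $\bar\Gamma$. In this case the density of $\Q$ is
$X_\infty1_{\crl{g<\infty}}$.
\end{theorem}

\begin{proof}
Let $\Q$ be a representing measure. Both sides of \eqref{Q} are finite signed measures in $F$, so the
identity extends to the universal completion of $\F^0_t$. For $t\le u\le v$ and $F\in\F^0_u$ we obtain
\begin{equation}\label{nec}
\E{1_F1_{H_{t,v}}X_v}=\Q[F\cap H_{t,v}\cap\crl{g\le v}]=\Q[F\cap\crl{g\le t}].
\end{equation}
This determines $\Q$ on each set $\crl{g\le t}$ and proves uniqueness. It also shows that
$(1_{H_{t,u}}X_u)_{u\ge t}$ is a martingale which starts at $X_t$ and is bounded in $L^1$ by
$(\Q^++\Q^-)[g\le t]$. Its pathwise right limit is $X^{[t]}$. Since the filtration is
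right-continuous,
\begin{equation}\label{mod}
1_{H_{t,u}}X_u=X^{[t]}_u\quad\mbox{almost surely, for all }u\ge t.
\end{equation}
So \eqref{L1} holds, and $X$ is of class $\csc$ by Lemma \ref{lemconv}.

Conversely, let $X$ be of class $\csc$ and satisfy \eqref{L1}. By Lemma \ref{lemkill} and the class (DL)
property, $X^{[t]}$ is a martingale starting at $X_t$. If $X\ge0$, this already implies \eqref{L1}. The
event $H_{t,u}$ contains $\crl{u<d_t}$, and on their difference $u$ is a right accumulation point of
$\Gamma$, so that $X_u=0$. Hence \eqref{mod} holds again. By Krickeberg's decomposition, the
$L^1$-bounded martingale $X^{[t]}$ is a difference of two non-negative martingales. So (E) provides a
finite signed measure $\Q_t$, which is non-negative if $X\ge0$, such that
$$
\Q_t[F]=\E{1_F1_{H_{t,v}}X_v}
$$
for all $v\ge t$ and all $F$ in the universal completion of $\F^0_v$. For $s\le t\le u\le v$ one has
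$H_{s,u}\cap H_{t,v}=H_{s,v}$. Therefore $\Q_t[F\cap H_{s,u}]=\Q_s[F]$ for $F\in\F^0_v$, and by a
monotone class argument, for all $F$. Letting $u\to\infty$ gives
$$
\Q_t[\,\cdot\,\cap\crl{g\le s}]=\Q_s,\quad s\le t.
$$
The positive and negative parts of the measures $\Q_t$ satisfy the same relation. So they increase to
mutually singular measures $\Q^+$ and $\Q^-$ carried by $\crl{g<\infty}$, and the restriction of
$\Q^+-\Q^-$ to $\crl{g\le t}$ is $\Q_t$. Since $\Q_t[F]=\E{1_FX_t}$ for $F\in\F^0_t$, this is a
representing measure.

It remains to discuss absolute continuity. By \eqref{L1} and Fatou's lemma, $\xi1_{\crl{g\le t}}$ is
integrable for every $t$, which implies (a). So by Theorem \ref{thmmain}, $\E{Z_\infty}=1$ is equivalent
to the last passage representation. If the latter holds, then $X_\infty1_{\crl{g<\infty}}\cdot\p$ is a
representing measure and hence equal to $\Q$. Conversely, suppose $\Q$ has a density $\varphi$. Then
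\eqref{nec} and \eqref{mod} give $X^{[t]}_u=\E{\varphi1_{\crl{g\le t}}\mid\F_u}$. Letting $u\to\infty$
shows that $X$ converges to $\varphi$ on $\crl{g<\infty}$, and $u=t$ gives \eqref{LP} at deterministic
times. The formula extends to bounded stopping times by discrete approximation from above, using the
class (DL) property. It then extends to finite $T$ by restricting to the events $\crl{T\le n}$.
\end{proof}

Formula \eqref{Q} with a non-negative measure forces $X\ge0$. So the following corollary is a complete
answer to the question of Madan, Roynette and Yor on spaces with property (E).

\begin{corollary}\label{corMRY}
Let $X$ be a non-negative c\`adl\`ag submartingale. There exist a $\sigma$-finite measure $\Q$ and the
end $g$ of an optional set satisfying \eqref{Q} if and only if $X$ is of class $\csg$ for some optional
set $\Gamma$.

If all martingales are continuous, this is the case if and only if the increasing process in the
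Doob--Meyer decomposition of $X$ is carried by $\crl{X_-=0}$. If in addition $X$ is continuous, it is the
case if and only if $X$ is of class $\cs$.
\end{corollary}

\begin{proof}
The process $X$ is special and of class (DL). If $\Q$ satisfies \eqref{Q}, then
$\Q[g\le t]=\E{X_t}<\infty$, so its restriction to $\crl{g<\infty}$ is a representing measure. By Lemmas
\ref{lemkill} and \ref{lemconv}, a special semimartingale of class $\csg$ is of class $\csc$. The first
assertion now follows from Theorem \ref{thmQ}.

Suppose all martingales are continuous, so that optional processes are predictable. If $X=N+A+B$ is of
class $\csg$, then $A+B$ is its Doob--Meyer increasing process. At positive times,
$\Delta X=\Delta B=X1_\Gamma$, and hence $X_-=0$ on $\Gamma$. By Lemma \ref{lemkill} and the continuity
of $A$, the measure $dA$ is carried by $\crl{X_-=0}$ too. Conversely, let the increasing process $U$ be
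carried by $\Gamma=\crl{t>0:X_{t-}=0}$. Then $\Delta U=\Delta X=X1_\Gamma$, and $X$ is of class $\csg$
with $A$ the continuous part of $U$. For continuous $X$, the condition on $U$ is the definition of class
$\cs$.
\end{proof}

\begin{Remark}
The answer depends on the filtration. By Corollary \ref{corMRY}, the submartingale $X_t=e^t$ has no
representation \eqref{Q} on Wiener space. But let $\Gamma$ be the set of jump times of a canonical
Poisson process $P$ of rate $1$. Then $X_t-B_t=1+\int_0^te^u(du-dP_u)$ is a martingale, so \eqref{Q}
holds although $X$ is not of class $\cs$.

Theorem \ref{thmQ} also settles Problem 2 of \cite{NN1} for discontinuous martingales. A martingale has a
representing measure relative to its zero set if and only if it satisfies \eqref{L1}. For continuous
martingales this is automatic, as $|X|$ is of class $\cs$. It fails for the second martingale of Remark
\ref{remind}.
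\end{Remark}

\section{Applications}\label{secAppl}

\subsection{Put options and drawdowns}

Let $M$ be a local martingale with $M_0=m\in\mathbb{R}$. Denote $g_K=\sup\crl{t:M_t\ge K}$ and
$DD=\overline{M}-M$. The last passage representation of $(K-M)^+$ relative to its zero set is the put
option formula of Madan, Roynette and Yor,
\begin{equation}\label{put}
(K-M_T)^+=\E{(K-M_\infty)^+1_{\crl{g_K\le T}}\mid\F_T}\quad\mbox{for all stopping times }T<\infty.
\end{equation}
Corollary 3.4 of \cite{CNP} proves it when $M$ has no positive jumps and $M^-$ is of class (D). The first
assumption turns out to be necessary, and the second can be replaced by one equation for the joint law
of $\overline{M}_\infty$ and $M_\infty$. Relations of this type occur in Rogers' description \cite{Ro} of
that law for uniformly integrable martingales.

\begin{proposition}\label{propput}
The following are equivalent:
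\begin{itemize}
\item[{\rm (1)}] For every $K\in\mathbb{R}$, $(K-M)^+$ has the last passage representation \eqref{put}.
\item[{\rm (2)}] $M$ has no positive jumps, and $DD$ has the last passage representation relative to its
zero set.
\item[{\rm (3)}] $M$ has no positive jumps, and
$$
\E{e^{m-\overline{M}_\infty}\big(1+\overline{M}_\infty-M_\infty\big)1_{\crl{\overline{M}_\infty<\infty}}}=1.
$$
\end{itemize}
\end{proposition}

\begin{proof}
We first show that (1) excludes positive jumps. Fix $K$ and $r\ge0$, and let $X=(K-M)^+$ and
$\Gamma=\crl{M\ge K}$. On $\crl{M_r<K}$,
$$
X^{[r]}_t=K-M_{t\wedge d_r}+(M_{d_r}-K)1_{\crl{d_r\le t}},\quad t\ge r.
$$
By Lemma \ref{lemref}, the last term is a local martingale on this event. It is increasing and starts at
$0$, so it vanishes. If $M$ had a positive jump at $u$, there would be rationals $K\in(M_{u-},M_u)$ and
$r<u$ with $M<K$ on $[r,u)$. Then $d_r=u$ and $M_{d_r}>K$, a contradiction.

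From now on let $M$ have no positive jumps. Then $DD$ is of class $\cs$ with $A=\overline{M}-m$, and
$(K-M)^+$ is of class $\cs$ by \cite[Lemma 2.1]{CNP}. The convergent local martingale $e^{-A}(1+DD)$ has
limit $0$ on $\crl{\overline{M}_\infty=\infty}$, and it forces $M$ to converge on the complement. So by
Corollary \ref{corpos}, (2) and (3) are equivalent, and they hold if and only if $e^{-A}DD$ is of class
(D). Put $T_K=\inf\crl{t:M_t\ge K}$ and consider the condition
\begin{itemize}
\item[(U)] $(M_{t\wedge T_K})$ is of class (D) for every $K>m$.
\end{itemize}
Since $A\le K-m$ up to $T_K$, (2) implies (U). So does (1): apply \eqref{killedLP} with $T=0$, for which
the killed process is $K-M_{t\wedge T_K}$.

Now assume (U), and let $X$ be $DD$ or $(K-M)^+$. For all large $n$, the process $(X_{t\wedge T_n})$ is
of class (D), and $X_{T_n}=0$ on $\crl{T_n<\infty}$. Let $T<\infty$ be a stopping time. On
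$\crl{T<T_n}$ one has $d_T\le T_n$, so the local martingale $X^{[T]}$ is of class (D) on this event. As
$T_n\uparrow\infty$, it is conditionally closed. Lemma \ref{lemref} now gives (1) and (2).
\end{proof}

\begin{Remark}
These conditions do not imply that $M^-$ is of class (D). Let $M$ be a standard Brownian motion stopped
when it first reaches $-1-\overline{M}$. Then $(M_{t\wedge T_K})$ is bounded, so (U) holds. By
\cite[Propositions 4.2 and 4.4]{CNP}, the stopping time is finite and
$\p[\overline{M}_\infty>x]=(1+2x)^{-1/2}$ for $x\ge0$. Hence $M^-_\infty=1+\overline{M}_\infty$ is not
integrable.
\end{Remark}

\subsection{The law of $A_\infty$}

Let $X$ be a non-negative process of class $\cs$ with $X_0=0$. Let $f:\mathbb{R}_+\to\mathbb{R}_+$ be a
locally bounded Borel function such that $f(A_t)X_t\to1$ almost surely, and put
$F(x)=\int_0^xf(y)\,dy$. Theorem 3.8 of \cite{CNP} shows that if $f(A)X$ is of class (D), then
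$F(\infty)=\infty$ and $\p[A_\infty>x]=e^{-F(x)}$ for $x\ge0$. The converse holds as well, and one moment
suffices to check it.

\begin{proposition}
One always has $\E{e^{-F(A_\infty)}}\le1/2$, and the following are equivalent:
\begin{itemize}
\item[{\rm (1)}] $\E{e^{-F(A_\infty)}}=1/2$,
\item[{\rm (2)}] $f(A_T)X_T=\p[L\le T\mid\F_T]$ for all stopping times $T<\infty$,
\item[{\rm (3)}] $f(A)X$ is of class {\rm (D)},
\item[{\rm (4)}] $F(A_\infty)$ has the standard exponential distribution.
\end{itemize}
\end{proposition}

\begin{proof}
By \cite[Lemma 2.3]{CNP}, $Y=f(A)X$ is of class $\cs$ with finite variation part $F(A)$. Since
$Y_t\to1$, one has $L<\infty$ and $f(A_\infty)>0$. So $L$ is also the last zero of $Y$. The local
martingale $Z$ attached to $Y$ has limit $2e^{-F(A_\infty)}$. This gives the inequality and, by Corollary
\ref{corpos}, the equivalence of (1) and (2). Under (2), $Y$ is bounded, which implies (3). The result of
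\cite{CNP} quoted above shows that (3) implies (4), and (4) clearly implies (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMY} J. Az\'ema, P.-A. Meyer and M. Yor (1992). Martingales relatives.
S\'eminaire de Probabilit\'es XXVI, 307--321.

\bibitem{AY} J. Az\'ema and M. Yor (1992). Sur les z\'eros des martingales continues.
S\'eminaire de Probabilit\'es XXVI, 248--306.

\bibitem{BY} A. Bentata and M. Yor (2008). From Black--Scholes and Dupire formulae to last passage times
of local martingales. Part A: The infinite time horizon. arXiv:0806.0239.

\bibitem{CNP} P. Cheridito, A. Nikeghbali and E. Platen (2009). Processes of class $(\Sigma)$, last
passage times and drawdowns. arXiv:0910.5493.

\bibitem{EMM} F. Eyi Obiang, P. J. Mbenangoye and O. Moutsinga (2021). Characterization of a new class of
stochastic processes including all known extensions of the class $(\Sigma)$. arXiv:2108.11984.

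\bibitem{JS} J. Jacod and A. N. Shiryaev (2003). Limit Theorems for Stochastic Processes. Second edition,
Springer.

\bibitem{Li} L. Li (2018). Characterisation of honest times and optional semimartingales of
class-$(\Sigma)$. arXiv:1801.03873.

\bibitem{MRY} D. Madan, B. Roynette and M. Yor (2008). From Black--Scholes formula, to local times and
last passage times for certain submartingales. Preprint.

\bibitem{NN1} J. Najnudel and A. Nikeghbali (2009). On some universal $\sigma$-finite measures and some
extensions of Doob's optional stopping theorem. arXiv:0906.1782.

\bibitem{NN2} J. Najnudel and A. Nikeghbali (2009). A new construction of the $\sigma$-finite measures
associated with submartingales of class $(\Sigma)$. arXiv:0912.4768.

\bibitem{N} A. Nikeghbali (2006). A class of remarkable submartingales.
Stochastic Process. Appl. 116, 917--938.

\bibitem{N2} A. Nikeghbali (2006). Multiplicative decompositions and frequency of vanishing of
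nonnegative submartingales. J. Theoret. Probab. 19, 931--949.

\bibitem{Pr} P. Protter (2004). Stochastic Integration and Differential Equations. Second edition,
Springer.

\bibitem{Ro} L. C. G. Rogers (1993). The joint law of the maximum and terminal value of a martingale.
Probab. Theory Related Fields 95, 451--466.

\bibitem{Y} M. Yor (1979). Les in\'egalit\'es de sous-martingales, comme cons\'equences de la relation de
domination. Stochastics 3, 1--15.

\end{thebibliography}

\end{document}
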